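\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Neveu decomposition and weakly wandering projections]{On the Neveu decomposition of arbitrary von Neumann algebras and weakly wandering projections}
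\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Neveu decomposition for every action of a right reversible semigroup by normal positive contractions on an arbitrary von Neumann algebra. This covers all groups, and it removes the amenability, semifiniteness and Markov hypotheses from a theorem of Bikram and Saha. The wandering operator has summable translates, as in Neveu's original theorem. For a group acting on a $\sigma$-finite algebra, its translates can be made to add up exactly to the projection that carries no invariant state. For abelian groups on arbitrary algebras, and for arbitrary groups on $\sigma$-finite type III factors, we obtain a large projection with infinitely many mutually orthogonal translates. Examples show that neither reversibility nor contractivity can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions of ergodic theory asks when a dynamical system has a finite invariant measure in a given measure class. On a von Neumann algebra it becomes a question about invariant normal states. This article describes the obstruction to their existence.

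We first recall the classical answer. Hajian and Kakutani \cite{HK} proved that a non-singular transformation has an equivalent finite invariant measure exactly when no set of positive measure is weakly wandering, that is, has infinitely many pairwise disjoint images. Hajian and It\^o \cite{HI} extended this to all groups. Jones and Krengel \cite{JK} showed that, for a transformation with no absolutely continuous finite invariant measure, the disjoint images of one set can be made to fill the space. For a positive contraction $T$ of $L^1$, Neveu \cite{Neveu} split the space into two parts. One is the support of an invariant function. The other is the support of a function $h\geq0$ such that $\sum_k T^{*n_k}h$ is bounded for some sequence $(n_k)$. See \cite[\S3.4]{Krengel}, and \cite{HS} for amenable semigroups. There is also a Hilbert space version: a unitary with continuous spectrum has a dense set of vectors with infinitely many orthogonal images \cite{Krengel72}. This was extended to $\Z^d$ in \cite{BKM} and to finitely generated nilpotent groups in \cite{BKLM}.

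On von Neumann algebras, groups with sufficiently many invariant normal states were characterized by mean ergodic and compactness properties in \cite{KS,Stormer,Jol}. A Neveu decomposition was obtained by Grabarnik and Katz \cite{GK} for commuting automorphisms of a finite algebra, and by Bikram and Saha \cite{BS1} for amenable groups acting on a finite algebra. The closest earlier result is \cite[Theorem 1.1]{BS2}, which is also used in \cite{BHKS}. It treats an amenable semigroup when the algebra is semifinite, and an amenable group when the action commutes with a modular automorphism group. The operator $h$ found there is \emph{mean null}: its F\o lner averages tend to $0$ in norm.

We remove these hypotheses and return to Neveu's stronger notion. Let a semigroup $S$ act on a von Neumann algebra $M$ by normal positive contractions $\alpha_s$. Call $h\in M_+$ \emph{weakly wandering} if $\sum_n\alpha_{s_n}(h)$ is bounded for some infinite sequence $(s_n)$ in $S$. Let $e_1$ be the supremum of the supports of all invariant normal states, with $e_1=0$ if there are none, and put $e_2=1-e_1$. The semigroup is \emph{right reversible} if $Sa\cap Sb\neq\emptyset$ for all $a,b\in S$. Groups, abelian semigroups and the amenable semigroups of \cite{BS2} all have this property.

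\begin{thm}[Neveu Decomposition]\label{A}
Let $M$ be any von Neumann algebra and let $S$ be right reversible. For every normal state $\varphi$ and every $\eps>0$ there are $h\in M_+$ and $s_1,s_2,\ldots\in S$ such that
\[
h+\sum_{n\geq1}\alpha_{s_n}(h)\leq e_2,\qquad \varphi(e_2-h)<\eps,\qquad \varphi(e_2-\supp h)=0.
\]
In particular, if $M$ is $\sigma$-finite, then
\begin{enumerate}
\item $e_1$ is zero or is the support of an invariant normal state, and
\item $e_2$ is the support of a weakly wandering operator.
\end{enumerate}
No other pair of complementary projections has these two properties.
\end{thm}

Weakly wandering operators are mean null, so this contains both cases of \cite[Theorem 1.1]{BS2} (Remark \ref{folner}). The hypotheses are sharp in the following sense. A semigroup is right reversible if and only if the decomposition holds for all actions of all its left ideals. Moreover, contractivity cannot be replaced by a uniform bound $1+\eta$, for any $\eta>0$.

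For groups the inequality can be made an identity. This is an operator analogue of the Jones--Krengel theorem.

\begin{thm}[Exact Neveu Decomposition]\label{B}
Let any group $G$ act by normal positive contractions on a von Neumann algebra $M$ with a faithful normal state $\varphi$. Suppose that $e_2\neq0$, and let $\eps>0$. There are $h\in M_+$ with $\supp h=e_2$ and $\varphi(e_2-h)<\eps$, and distinct elements $g_1,g_2,\ldots\in G$, such that
\[
1=e_1+\sum_{n\geq1}\alpha_{g_n}(h)\qquad\text{in the strong operator topology}.
\]
\end{thm}

For automorphisms one would like a projection with \emph{orthogonal} translates, as in the theorem of Hajian and Kakutani. In \cite{BS1} such projections are found with the help of a finite trace. Without a finite trace, almost orthogonal translates cannot always be corrected to orthogonal ones (Example \ref{ex3}), and the group elements have to be selected with care.

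\begin{thm}[Weakly Wandering Projections]\label{C}
Let a group $G$ act on $M$ by $*$-automorphisms, with $e_2\neq0$. Suppose that
\begin{itemize}
\item[(a)] $G$ is abelian and $M$ is arbitrary, or
\item[(b)] $G$ is arbitrary and $M$ is a $\sigma$-finite factor of type III.
\end{itemize}
Then for every normal state $\varphi$ and every $\eps>0$ there are a projection $P\leq e_2$ with $\varphi(e_2-P)<\eps$ and an infinite set $I\subseteq G$ such that the projections $\alpha_g(P)$, $g\in I$, are mutually orthogonal.
\end{thm}

It follows that the Hajian--Kakutani criterion holds for all virtually solvable groups on all von Neumann algebras (Corollary \ref{solv}). We do not prove Theorem \ref{C} for every pair $(M,G)$. In that generality Theorems \ref{A} and \ref{B} are the best we have.

The article is arranged as follows. The tools are collected in \S2. Theorems \ref{A} and \ref{B} are proved in \S3 and \S4, and the two parts of Theorem \ref{C} in \S5 and \S6. The examples are in \S7.

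\section{Preliminaries}

\subsection{Actions and invariant states}
An \emph{action} of $S$ on $M$ is a family of normal positive contractions with $\alpha_s\alpha_t=\alpha_{st}$. For a group we also require $\alpha_1=\id$. No topology on $S$ is used. We write $M_*^+$ for the positive normal functionals. Every $\theta\in M^*$ is the sum of a normal part $\theta^{n}$ and a singular part $\theta^{\sigma}$, and these live on complementary central summands of $M^{**}$ \cite[\S III.2]{Tak}.

\begin{lem}\label{corner}
\begin{enumerate}
\item We have $\alpha_s(e_2)\leq e_2$ for all $s$. The restriction of $\alpha$ to $e_2Me_2$ has no invariant normal state.
\item Every weakly wandering operator has support under $e_2$.
\item If $M$ is $\sigma$-finite and $e_1\neq0$, then $e_1$ is the support of an invariant normal state.
\end{enumerate}
\end{lem}

\begin{proof}
Every invariant normal state vanishes on $\alpha_s(e_2)$, so $\alpha_s(e_2)\leq e_2$. Suppose that $\rho$ is an invariant normal state of $e_2Me_2$, and put $\tilde\rho=\rho(e_2\cdot e_2)$. The positive functional $\tilde\rho\circ\alpha_s$ has norm at most $1$ and takes the value $1$ at $e_2$. Hence it is supported by $e_2$ and equals $\tilde\rho$. This contradicts the definition of $e_1$.

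For (2), an invariant state takes the same value on all translates of $h$, so this value is $0$. For (3), $e_1$ is the supremum of countably many supports, and we take a convex combination of the corresponding states.
\end{proof}

By (1), we may assume in the proofs of the main theorems that there is no invariant normal state. The given state then becomes a functional $\varphi\in M_*^+$ with $\varphi(1)\leq1$.

\begin{lem}\label{normal}
Let $G$ act on $M$ by $*$-automorphisms with no invariant normal state. Let $N$ be a normal subgroup, and let $e$ be the projection $e_1$ of the action of $N$. Then $e$ is $G$-invariant, and the fixed point algebra $(eMe)^N$ has no $G$-invariant normal state.
\end{lem}

\begin{proof}
The group $G$ permutes the $N$-invariant normal states, so it fixes $e$. These states separate the positive elements of $eMe$. By the Kov\'acs--Sz\H ucs theorem \cite{KS}, there is therefore a unique normal conditional expectation $\mathcal E:eMe\to(eMe)^N$ with $\mathcal E\circ\alpha_g=\mathcal E$ for $g\in N$. By uniqueness it commutes with $G$. A $G$-invariant normal state $\rho$ on $(eMe)^N$ would give the $G$-invariant normal state $\rho(\mathcal E(e\cdot e))$ on $M$.
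\end{proof}

\subsection{Positive operators}
For $a,b\in M_+$ put $\gamma(a,b)=\|a^{1/2}b^{1/2}\|$. Since $\gamma(a,b)^2=\|a^{1/2}ba^{1/2}\|$, the function $\gamma^2$ is symmetric, and it is increasing and subadditive in each variable. We use the well known inequality
\begin{equation}\label{sum}
\norm{a+b}\leq\max(\norm a,\norm b)+\gamma(a,b).
\end{equation}
To see it, write $a+b=RR^*$ for the row $R=(a^{1/2},b^{1/2})$, and split $R^*R$ into its diagonal and off-diagonal parts.

\begin{lem}\label{resolvent}
Let $\varphi\in M_*^+$, $y_n\in M_+$ and $c_n>0$ satisfy $\sum_nc_n\varphi(y_n)\leq\eps$. There is $k\in M$ with $0\leq k\leq1$, $\varphi(1-k)\leq\eps$ and $\varphi(1-\supp k)=0$, such that for all $n$
\begin{enumerate}
\item $k^{1/2}y_nk^{1/2}\leq c_n^{-1}$, and
\item $k\leq f+c_n^{-1}$ whenever $f$ is a projection with $1-f\leq y_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The operators $k_N=(1+\sum_{n\leq N}c_ny_n)^{-1}$ decrease to an operator $k$. We have $1-k_N\leq\sum_{n\leq N}c_ny_n$, so $\varphi(1-k)\leq\eps$. For $q=1-\supp k$, the Cauchy--Schwarz inequality gives
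\[
\varphi(q)^2\leq\varphi(qk_Nq)\,\varphi(k_N^{-1})\leq(\varphi(1)+\eps)\,\varphi(qk_Nq)\longrightarrow0.
\]
Finally $k\leq(1+c_ny_n)^{-1}$. This gives $\|y_n^{1/2}ky_n^{1/2}\|\leq c_n^{-1}$, which is (1). In the situation of (2) it gives $k\leq(1+c_n(1-f))^{-1}\leq f+c_n^{-1}$.
\end{proof}

\begin{lem}\label{cheb}
Let $p$ be a projection, let $\varphi\in M_*^+$, and let $(y_i)$ be a net in $(pMp)_+$ with $\varphi(y_i)\to0$. There are projections $q_i\leq p$ with $\varphi(p-q_i)\to0$ and $\norm{q_iy_iq_i}\to0$.
\end{lem}

\begin{proof}
Take the spectral projection of $y_i$ in $pMp$ for the interval $[0,\varphi(y_i)^{1/2}]$.
\end{proof}

\subsection{A fixed point theorem}
The next statement is the linear case of a theorem of Hsu \cite{Hsu}; see also Lau and Zhang \cite{LZ}. We include their argument for convenience.

\begin{thm}\label{hsu}
Let $C$ be a non-empty weakly compact convex subset of a Banach space. Let $\CT$ be a semigroup of linear contractions leaving $C$ invariant, with $T\CT\cap T'\CT\neq\emptyset$ for all $T,T'\in\CT$. Then $\CT$ has a common fixed point in $C$.
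\end{thm}

\begin{proof}
Every finite subset of $\CT$ lies in a countable subsemigroup with the same intersection property. By compactness we may therefore assume that $\CT$ is countable. Let $X\subseteq C$ be a minimal non-empty weakly compact invariant set. Every orbit is weakly dense in $X$, so $X$ is norm separable.

The sets $TX$ are directed downwards, so $Y=\bigcap_TTX$ is non-empty. It is invariant: if $y\in Y$ and $TA=T'B$, write $y=Ax$ with $x\in X$; then $Ty=T'Bx\in T'X$. Hence $TX=X$ for all $T$.

Let $\eps>0$. By Baire's theorem $X$ has a non-empty relatively weakly open subset $O$ of diameter at most $\eps$. Choose a smaller such set $O'$ and $\delta>0$ so that all points of $X$ within distance $\delta$ of $O'$ lie in $O$. Let $(x_n)$ be norm dense in $X$. By minimality we can choose successively $T_n\in\CT$ with $T_nx_n\in O'$ and $T_{n+1}\in\CT T_n$. The weakly open sets $X\cap T_n^{-1}O$ cover $X$, so those with $n\leq N$ do, for some $N$. Then $X=T_NX$ is covered by $N$ sets of diameter at most $\eps$. Thus $X$ is norm compact.

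A surjective contraction of a compact metric space is an isometry. The isometry group of $X$ is compact, so it preserves a probability measure on $X$. The barycentre of this measure is the required fixed point.
\end{proof}

\section{Neveu Decomposition}

We first show that, in the absence of invariant normal states, some translate of a normal functional is almost singular to it. The minimization in the proof is a one-sided variant of the Chebyshev centre argument of Bader, Gelander and Monod \cite{BGM}.

\begin{prop}\label{key}
Let $S$ be right reversible and suppose that there is no invariant normal state. For all $\psi\in M_*^+$ and $\eps>0$ there are $t\in S$ and a projection $f\in M$ with
\[
\psi(1-f)+\psi(\alpha_t(f))<\eps.
\]
\end{prop}

\begin{proof}
Suppose not. A normal hermitian functional attains its minimum on $\{0\leq x\leq1\}$ at a projection. So there are $\psi$ and $c>0$ with
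\begin{equation}\label{overlap}
\psi(1-x)+\psi(\alpha_t(x))\geq c\qquad(t\in S,\ 0\leq x\leq1).
\end{equation}
For $u\in S$ let $K_u$ be the weak$^*$ closure of $\{\psi\circ\alpha_s:s\in Su\}$ in $M^*$. By reversibility these compact sets are directed downwards, so $K=\bigcap_uK_u$ is non-empty. Let $\theta\in K$ and $t\in S$. Since $K_{ut}=K_u\circ\alpha_t$, the compact sets $\{\theta'\in K_u:\theta'\circ\alpha_t=\theta\}$ are non-empty, and they are directed downwards. Therefore
\begin{equation}\label{onto}
K\subseteq K\circ\alpha_t\qquad(t\in S).
\end{equation}

For $\theta,\rho\in M^*_+$ put $\Delta(\theta,\rho)=\sup_{0\leq x\leq1}(\theta-\rho)(x)=\norm{(\theta-\rho)_+}$. This quantity is the sum of the corresponding quantities for the normal parts and for the singular parts. With $\lambda=c/(2\psi(1))$, define
\[
J(\rho)=\lambda\rho(1)+\sup_{\theta\in K}\big(\theta^\sigma(1)+\Delta(\theta^n,\rho)\big),\qquad\rho\in M^*_+.
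\]
The function $J$ is convex and weak$^*$ lower semicontinuous, and its sublevel sets are bounded. So its minimizers form a non-empty weak$^*$ compact convex set $C$. Since $J(\rho)=J(\rho^n)+\lambda\rho^\sigma(1)$, all minimizers are normal. Thus $C$ is a weakly compact subset of $M_*$.

For normal $\rho$ we have
\[
J(\rho)=\lambda\rho(1)+\sup_{\theta\in K}\Delta(\theta,\rho).
\]
Clearly $\Delta(\theta\circ\alpha_t,\rho\circ\alpha_t)\leq\Delta(\theta,\rho)$. Together with \eqref{onto} this gives $J(\rho\circ\alpha_t)\leq J(\rho)$, so $C$ is invariant. By \eqref{overlap}, $\psi(1-x)+\theta(x)\geq c$ for $\theta\in K$ and $0\leq x\leq1$, which means that $\Delta(\theta,\psi)\leq\theta(1)-c$. Hence $J(\psi)\leq J(0)-c/2$, and $0\notin C$.

The maps $T_t\rho=\rho\circ\alpha_t$ satisfy $T_tT_s=T_{st}$, so Theorem \ref{hsu} applies to them. It gives a non-zero invariant element of $M_*^+$, a contradiction.
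\end{proof}

The next proof follows Neveu's backward induction. Inequality \eqref{sum} takes the place of his pointwise argument.

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{corner} we may assume that $e_2=1$. Put $c_n=4^n\eps^{-2}$. Suppose that $t_1,\ldots,t_{n-1}$ have been chosen. Apply Proposition \ref{key} to $\varphi+\sum_{j<n}\varphi\circ\alpha_{t_j\cdots t_{n-1}}$. We obtain $t_n\in S$ and a projection $f_n$ such that
\[
y_n=1-f_n+\sum_{j=1}^n\alpha_{t_j\cdots t_n}(f_n)
\]
satisfies $c_n\varphi(y_n)\leq2^{-n}\eps$. Let $k$ be given by Lemma \ref{resolvent}. Then $k\leq f_n+c_n^{-1}$, so $\alpha_{t_j\cdots t_n}(k)\leq y_n+c_n^{-1}$. Therefore
\[
\gamma\big(k,\alpha_{t_j\cdots t_n}(k)\big)^2\leq2c_n^{-1}\qquad(j\leq n).
\]
Fix $N$ and put $z_j=\sum_{n=j}^N\alpha_{t_j\cdots t_n}(k)$ and $z_{N+1}=0$. Then $z_j=\alpha_{t_j}(k+z_{j+1})$, and $\gamma(k,z_j)^2\leq\sum_{n\geq j}2c_n^{-1}\leq4^{1-j}\eps^2$. By \eqref{sum},
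\[
\norm{k+z_j}\leq\max(1,\norm{k+z_{j+1}})+2^{1-j}\eps.
\]
Backward induction gives $\norm{k+z_1}\leq1+2\eps$ for every $N$.

Put $s_n=t_1\cdots t_n$ and $h=k/(1+2\eps)$. Then $h+\sum_n\alpha_{s_n}(h)\leq1$, $\varphi(1-h)\leq3\eps$ and $\varphi(1-\supp h)=0$. As $\eps$ is arbitrary, the first assertion follows.

If $M$ is $\sigma$-finite, take $\varphi$ faithful to get (2), and use Lemma \ref{corner}(3) to get (1). Projections $e_1',e_2'$ with these two properties satisfy $e_1'\leq e_1$ and $e_2'\leq e_2$. This proves uniqueness.
\end{proof}

\begin{rem}\label{folner}
In \cite{BS2} the semigroup carries an invariant measure $m$ and sets $K_l$ with $m(K_lg\,\triangle\,K_l)/m(K_l)\to0$ for all $g$. Then $K_la\cap K_lb\neq\emptyset$ for large $l$, so the semigroup is right reversible. The averages $A_l$ over $K_l$ are contractions with $\norm{A_l\alpha_s-A_l}\to0$. If $\sum_n\alpha_{s_n}(h)\leq1$, then for every $N$
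\[
N\limsup_l\norm{A_lh}=\limsup_l\Big\|A_l\sum_{n\leq N}\alpha_{s_n}(h)\Big\|\leq1.
\]
So $h$ is mean null, for all F\o lner nets at once.
\end{rem}

\section{Neveu decomposition for actions of any group}

Let $G$ be a group acting by normal positive contractions. From $\alpha_g(1)\leq1$ and $\alpha_{g^{-1}}(1)\leq1$ we get $\alpha_g(1)=1$. So $\alpha_g$ is a unital order automorphism, and hence a Jordan automorphism \cite{Kad}. In particular it preserves projections and the function $\gamma$.

\begin{lem}\label{K}
Suppose that there is no invariant normal state. Let $\varphi\in M_*^+$ be faithful and let $\delta>0$. There are $k\in M$ with $0\leq k\leq1$, $\supp k=1$ and $\varphi(1-k)\leq\delta$, a subgroup $H$, and a sequence $(t_n)$ in $H$, with the following property. Let $\CK$ be the set of elements of $M_+$ dominated by a multiple of a finite sum $\sum\alpha_a(k)$ with $a\in H$. Then
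\begin{equation}\label{far}
\gamma\big(x,\alpha_{at_n^{\pm1}b}(y)\big)\longrightarrow0\qquad(x,y\in\CK,\ a,b\in H).
\end{equation}
\end{lem}

\begin{proof}
Let $E_n$ be the set of words of length at most $n$ in $t_1^{\pm1},\ldots,t_{n-1}^{\pm1}$, including the identity. Apply Proposition \ref{key} to $\sum_{a\in E_n}\varphi\circ\alpha_a$. We obtain $t_n$ and a projection $f_n$ such that
\[
y_n=\sum_{a\in E_n}\big(\alpha_a(1-f_n)+\alpha_{at_n}(f_n)\big)
\]
satisfies $n\varphi(y_n)\leq2^{-n}\delta$. Let $k$ be given by Lemma \ref{resolvent} with $c_n=n$, and let $H=\bigcup_nE_n$.

For $a,b\in E_n$ we have $k\leq\alpha_{b^{-1}}(f_n)+1/n$, so $\alpha_{at_nb}(k)\leq y_n+1/n$. Hence $\gamma(k,\alpha_{at_nb}(k))^2\leq2/n$. Now \eqref{far} follows from the invariance, symmetry, monotonicity and subadditivity of $\gamma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $e_2=1$. Fix $0<\delta<\min(\eps/3,1/2)$ and apply Lemma \ref{K}. We construct increasing operators $h_m\in\CK$ and increasing sets $F_m\subseteq H$ with $|F_m|=m$, such that
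\[
\norm{h_m}<1-\delta\quad\text{and}\quad\norm{\sigma_m}<1,\qquad\text{where }\sigma_m=\sum_{g\in F_m}\alpha_g(h_m).
\]
Start with $h_1=(1-2\delta)k$ and $F_1=\{1\}$.

Given $h_m$ and $F_m$, the operator $r=1-\sigma_m$ is invertible. The operators
\[
r^{1/2}\min\big(1,\,j\,r^{-1/2}kr^{-1/2}\big)\,r^{1/2},\qquad j\in\N,
\]
are dominated by $jk$, and they increase to $r$ because $k$ is injective. So there is $r'\in\CK$ with $r'\leq r$ and $\varphi(r')\geq\varphi(r)/2$.

Put $c=\delta/m$. For $t=t_n$ set
\[
h_{m+1}=h_m+c\,\alpha_{t^{-1}}(r'),\qquad F_{m+1}=F_m\cup\{t\}.
\]
For large $n$ we have $t\notin F_m$, because $\gamma(k,\alpha_g(k))>0$ for each fixed $g$. Then
\[
\sigma_{m+1}=\big[\sigma_m+cr'\big]+\Big[\alpha_t(h_m)+c\sum_{g\in F_m}\alpha_{gt^{-1}}(r')\Big].
\]
The first bracket is at most $1-(1-c)r$, so its norm is less than $1$. The second has norm at most $\norm{h_m}+\delta<1$. These bounds do not depend on $n$. By \eqref{far}, the value of $\gamma$ at the two brackets tends to $0$. So \eqref{sum} gives $\norm{\sigma_{m+1}}<1$ for large $n$. In the same way $\norm{h_{m+1}}<1-\delta$ for large $n$. Fix such an $n$.

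Since $\sigma_{m+1}\geq\sigma_m+cr'$, we have
\[
\varphi(1-\sigma_{m+1})\leq\Big(1-\frac{\delta}{2m}\Big)\varphi(1-\sigma_m).
\]
The harmonic series diverges and $\varphi$ is faithful, so $\sigma_m$ increases to $1$. Put $h=\sup_mh_m$ and enumerate $\bigcup_mF_m$ as $(g_n)$. By normality $\sum_n\alpha_{g_n}(h)=\sup_m\sigma_m=1$. Finally $h\geq(1-2\delta)k$, so $\supp h=1$ and $\varphi(1-h)\leq3\delta$.
\end{proof}

\section{Weakly wandering projections for abelian groups}

In this section and the next, $G$ acts by $*$-automorphisms, and $\varphi\in M_*^+$ is fixed with $\varphi(1)\leq1$. A \emph{weakly wandering projection} is one with infinitely many mutually orthogonal translates.

\begin{defn}
A net $(t_i)$ in $G$, or an ultrafilter on $G$, is \emph{escaping} if for every $\psi\in M_*^+$
\[
m_\psi(t_i)\longrightarrow0,\qquad\text{where }m_\psi(t)=\inf_f\big(\psi(1-f)+\psi(\alpha_t(f))\big)
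\]
and $f$ runs over the projections of $M$.
\end{defn}

By Proposition \ref{key}, an escaping net exists if there is no invariant normal state. The converse holds because $m_\rho\equiv1$ for an invariant state $\rho$. If $(t_i)$ is escaping, so is $(t_i^{-1})$: replace $f$ by $1-\alpha_t(f)$. So is $(at_ib)$ for $a,b\in G$, since $m_\psi(atb)\leq m_{\psi'}(t)$ with $\psi'=\psi\circ\alpha_a+\psi\circ\alpha_{b^{-1}}$. If $M\neq0$, an escaping net eventually leaves every finite set, because each single automorphism has $m_\psi(t)>0$ for a suitable $\psi$.

\begin{lem}\label{cut}
Let $p$ be a projection and $v\in Mp$. Let $(d_i^1),\ldots,(d_i^l)$ be escaping nets on the same index set. There are projections $q_i\leq p$ with $\varphi(p-q_i)\to0$ and
\[
\|(vq_i)^*\alpha_{d_i^j}(vq_i)\|\longrightarrow0\qquad(1\leq j\leq l).
\]
\end{lem}

\begin{proof}
Use the definition with $\psi=\varphi(v^*\cdot v)$ to choose projections $f_i^j$ such that
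\[
y_i=\sum_jv^*\big(1-f_i^j+\alpha_{d_i^j}(f_i^j)\big)v
\]
satisfies $\varphi(y_i)\to0$. Take $q_i$ from Lemma \ref{cheb}. Dropping the indices, both $\norm{(1-f)vq}$ and $\norm{\alpha_d(f)vq}$ tend to $0$. It remains to note that
\[
(vq)^*\alpha_d(vq)=(\alpha_d(f)vq)^*\alpha_d(vq)+(vq)^*\alpha_d((1-f)vq).\qedhere
\]
\end{proof}

For a finite ordered set $F\subseteq G$ and $x\in M$ put
\[
\Phi_F(x)=\big(\alpha_g(x)^*\alpha_{g'}(x)\big)_{g<g'},
\]
with the maximum norm. A \emph{triple} $(F,p,v)$ consists of such a set, a projection $p$, and $v\in Mp$ with $\Phi_F(v)=0$. An \emph{$\eta$-extension} of it is a triple $(F\cup\{t\},q,v')$, with a new largest element $t\notin F$, such that
\[
q\leq p,\qquad\varphi(p-q)\leq\eta,\qquad\norm{v'-vq}\leq\eta.
\]

\begin{lem}\label{limit}
Let $(F_n,p_n,v_n)_{n\geq1}$ be triples with $p_1=v_1=1$. Suppose that for each $n$ the $(n+1)$-st triple is a $2^{-n}\eps$-extension of the $n$-th. Then there is a weakly wandering projection $P$ with $\varphi(1-P)^{1/2}\leq\eps+\eps^{1/2}$.
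\end{lem}

\begin{proof}
Let $p=\bigwedge_np_n$, so that $\varphi(1-p)\leq\eps$. The elements $v_np$ converge in norm to some $v$ with $\norm{v-p}\leq\eps$, and $\Phi_{F_n}(v)=0$ for all $n$. So the range projection $P$ of $v$ has mutually orthogonal translates along $\bigcup_nF_n$. Also $\norm{(1-P)p}=\norm{(1-P)(p-v)}\leq\eps$. The estimate follows from the triangle inequality in the GNS space of $\varphi$.
\end{proof}

We now produce extensions by a contraction argument. In Hilbert space this idea is due to Bergelson, Kornfeld and Mityagin \cite{BKM}. Consider the real Banach space
\[
Y_F(p)=(pMp)_{\mathrm{sa}}\oplus\bigoplus_{g<g'}\alpha_g(p)M\alpha_{g'}(p)
\]
and the map $\Psi:Mp\to Y_F(p)$ given by $\Psi(x)=(x^*x-p,\Phi_F(x))$. Call a triple \emph{regular} if $v^*v=p$ and the derivative $\Psi'(v)$ has a bounded real-linear right inverse. The triple $(\{1\},1,1)$ is regular.

\begin{lem}\label{newton}
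Let $(F,p,v)$ be regular. Suppose that $(t_i)$ and all the nets $(t_ig^{-1}t_i)$, $g\in F$, are escaping, and let $\eta>0$. For all large $i$ there is a regular $\eta$-extension with $t=t_i$.
\end{lem}

\begin{proof}
Write $t=t_i$. By Lemma \ref{cut} there is $q=q_i\leq p$ with $\varphi(p-q)=o(1)$ such that $w=vq$ satisfies $\norm{w^*\alpha_d(w)}=o(1)$ for all $d$ of the forms
\[
g^{-1}t,\qquad t^{-1}g,\qquad g^{-1}g''t^{-1}g',\qquad g'^{-1}tg^{-1}t\qquad(g,g',g''\in F).
\]
Let $\Psi$ now denote the map attached to $F\cup\{t\}$ and $q$. Its target is $Y_F(q)\oplus Z$, where $Z=\bigoplus_{g\in F}\alpha_g(q)M\alpha_t(q)$. We have $\norm{\Psi(w)}=o(1)$.

Let $R$ be a right inverse for the given triple. For $y\in Y_F(q)\subseteq Y_F(p)$, the $Y_F(q)$-component of $\Psi'(w)((Ry)q)$ is $y$. Its $Z$-component is $Ly$, where $L$ is linear and $\norm L\leq2\norm R$. For $z\in Z$ put
\[
R'z=\sum_{g'\in F}\alpha_{t^{-1}g'}(w)\,\alpha_{t^{-1}}(z_{g'})\in Mq.
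\]
The $Y_F(q)$-component of $\Psi'(w)R'z$ has norm $o(1)\norm z$, by the second and third forms of $d$. The $g$-th entry of its $Z$-component is
\[
\alpha_g(w)^*\alpha_t(R'z)+\alpha_g(R'z)^*\alpha_t(w)=z_g+\sum_{g'}\alpha_{gt^{-1}}(z_{g'})^*\,\alpha_{gt^{-1}g'}(w)^*\alpha_t(w).
\]
The last sum has norm $o(1)\norm z$, by the fourth form. Thus $\Psi'(w)$ composed with $(y,z)\mapsto(Ry)q+R'z$ differs by $o(1)$ in norm from the invertible map $(y,z)\mapsto(y,z+Ly)$. For large $i$, therefore, $\Psi'(w)$ has a right inverse $\tilde R$ with $\|\tilde R\|\leq C$, where $C$ does not depend on $i$.

We have $\Psi(w+x)=\Psi(w)+\Psi'(w)x+B(x,x)$ with $B$ symmetric, bilinear and of norm at most $1$. Once $16C^2\norm{\Psi(w)}\leq1$, the map $y\mapsto-\Psi(w)-B(\tilde Ry,\tilde Ry)$ is a strict contraction of the ball of radius $2\norm{\Psi(w)}$. Its fixed point $y$ gives a zero $v'=w+\tilde Ry$ of $\Psi$, with $\norm{v'-w}=o(1)$. Moreover $\|\Psi'(v')\tilde R-\id\|\leq4C^2\norm{\Psi(w)}\leq1/4$, so the new triple is regular.
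\end{proof}

The hypothesis of this lemma fails for groups of exponent two. For them we use symmetric (L\"owdin) orthogonalization.

\begin{lem}\label{two}
Suppose that $M\neq0$ and that $g^2=1$ for all $g\in G$. Let $(F,p,v)$ be a triple in which $F$ is a subgroup and $v^*v=p$. Let $(t_i)$ be escaping and let $\eta>0$. For all large $i$ we have $t_i\notin F$, and there is a triple $(F\cup Ft_i,q,v')$ with $v'^*v'=q\leq p$, $\varphi(p-q)\leq\eta$ and $\norm{v'-vq}\leq\eta$.
\end{lem}

\begin{proof}
Let $L$ be the subgroup $F\cup Ft_i$. By Lemma \ref{cut} there is $q\leq p$ with $\varphi(p-q)=o(1)$ such that $w=vq$ satisfies $\norm{\Phi_L(w)}=o(1)$. Consider the row $T=(\alpha_g(w))_{g\in L}$ and the diagonal projection $D=\operatorname{diag}(\alpha_g(q))$. Then $T=TD$ and $\norm{T^*T-D}=o(1)$. So the non-zero spectrum of $b=TT^*=\sum_{g\in L}\alpha_g(ww^*)$ lies within $o(1)$ of $1$.

Let $b^{-1/2}$ be taken on the support of $b$. The row $b^{-1/2}T$ is a partial isometry with initial projection $D$. Since $b$ is $L$-invariant, the entries of this row are $\alpha_g(v')$, where $v'=b^{-1/2}w$. Finally $\norm{v'-w}=o(1)$.
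\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(a)]
Assume that $e_2=1$. Let $N=\{g^2:g\in G\}$, and let $e$ be the projection $e_1$ of the action of $N$. Put
\[
M_0=(eMe)^N,\qquad M_1=(1-e)M(1-e),
\]
and ignore either algebra if it is zero. By Lemma \ref{normal}, $M_0$ has no $G$-invariant normal state. By Lemma \ref{corner}, $M_1$ has no $N$-invariant normal state. So the action $g\mapsto\alpha_g\oplus\alpha_g\oplus\alpha_{g^2}$ on $M_0\oplus M_1\oplus M_1$ has no invariant normal state, and it has an escaping net $(t_i)$.

On $M_1$, the nets $(t_i)$ and $(t_ig^{-1}t_i)=(g^{-1}t_i^2)$ are escaping, so Lemma \ref{newton} applies there. On $M_0$, Lemma \ref{two} applies to $G/N$ and to the finite subgroup generated by the image of $F$. Both lemmas hold for all large $i$, so we can use the same $t=t_i$ on both algebras. If $M_0\neq0$, the new element has a new image in $G/N$. Starting from $(\{1\},1,1)$ and taking direct sums, we obtain successive $\eta$-extensions in $M_0\oplus M_1\subseteq M$, with $\eta$ as small as we like at each step. Lemma \ref{limit} completes the proof.
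\end{proof}

\begin{cor}\label{solv}
Let a virtually solvable group act by $*$-automorphisms on any von Neumann algebra. Then $e_2$ is the supremum of the weakly wandering projections. In particular, the invariant normal states separate $M_+$ if and only if there is no non-zero weakly wandering projection.
\end{cor}

\begin{proof}
The supremum is an invariant projection $w\leq e_2$. By passing to the corner of $e_2-w$, we see that it suffices to find one non-zero weakly wandering projection when $M\neq0$ has no invariant normal state.

A state invariant under a subgroup of finite index can be averaged to a $G$-invariant one, so we may assume that $G$ is solvable. We use induction on the derived length. Let $N$ be the last non-trivial term of the derived series. If the projection $e_2$ of $N$ is non-zero, apply Theorem \ref{C}(a) to $N$. Otherwise, by Lemma \ref{normal}, the induction hypothesis applies to the action of $G/N$ on $M^N$.
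\end{proof}

\section{Weakly wandering projections in type III factors}

Here $M$ is a $\sigma$-finite factor of type III, acting standardly on a Hilbert space. For Theorem \ref{C}(b) we may assume that $e_2=1$ and $G\subseteq\Aut(M)$. Let $G_0$ be the normal subgroup of inner automorphisms in $G$. If it has finite index, then it has no invariant normal state, and we replace $G$ by $G_0$. Thus
\[
\text{either }G=G_0\quad\text{or}\quad[G:G_0]=\infty.
\]
By Theorem \ref{C}(a) we may also assume that \emph{every abelian subgroup of $G$ has an invariant normal state}.

We write $u_g$ for the canonical unitary implementing $\alpha_g$. The map $g\mapsto u_g$ is an injective homomorphism, and it is continuous from the norm topology to the strong topology. If $\alpha_g=\Ad w$, then $u_g=wJwJ$, where $J$ is the modular conjugation \cite[\S IX.1]{Tak}.

\subsection{Correcting approximate solutions}
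We use two known facts.
\begin{itemize}
\item If $\beta$ is an outer automorphism of $M$ and $\eta>0$, every non-zero projection dominates a non-zero projection $e$ with $\norm{e\beta(e)}<\eta$ \cite[Theorem 1.2.1]{Connes}.
\item For a state $\chi$ of $M$, a finite set $A\subseteq M$ and $\eta>0$, there is a positive $b$ of norm one with $\|b^{1/2}ab^{1/2}-\chi(a)b\|<\eta$ for $a\in A$. Indeed, $M$ is a simple infinite dimensional unital $C^*$-algebra, so its pure states are weak$^*$ dense in its states \cite[11.2.4]{Dix}, and limits of pure states can be excised \cite[Proposition 2.3]{AAP}.
\end{itemize}

\begin{lem}\label{reservoir}
For every state $\chi$ of $M$ there is a net of isometries $r_j\in M$ such that $r_jr_j^*\to0$ $\sigma$-weakly and
\[
\norm{r_j^*ar_j-\chi(a)1}\to0\quad(a\in M),\qquad\norm{r_j^*\beta(r_j)}\to0\quad(\beta\text{ outer}).
\]
\end{lem}

\begin{proof}
With $b$ as above, the spectral projection $e$ of $b$ for $[1/2,1]$ satisfies $\norm{eae-\chi(a)e}\leq2\eta$ for $a\in A$. This estimate passes to subprojections. Shrink $e$ so that $\norm{e\beta(e)}<\eta$ for finitely many given outer $\beta$, and so that $\psi(e)<\eta$ for a given $\psi\in M_*^+$. As $M$ is a $\sigma$-finite factor of type III, $e=rr^*$ for an isometry $r$.
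\end{proof}

\begin{defn}
Let $F\subseteq G$ be finite and ordered. A family $b=(b_{gg'})_{g<g'}$ in $M$ is \emph{attainable at cost $c$} if there is a net $(x_j)$ in $M$ with $\norm{x_j}\leq c$, $x_jx_j^*\to0$ $\sigma$-weakly and $\norm{\Phi_F(x_j)-b}\to0$. The set $F$ is \emph{$C$-flexible} if every $b$ with $\norm b\leq1$ is a finite sum of attainable families of total cost at most $C$.
\end{defn}

\begin{lem}\label{stable}
Let $F$ be $C$-flexible, let $p$ be a projection, and let $v\in Mp$ and $\eta>0$. There is a triple $(F,q,v')$ with $q\leq p$, $\varphi(p-q)\leq\eta$ and $\norm{v'-vq}\leq2C\norm{\Phi_F(v)}^{1/2}$.
\end{lem}

\begin{proof}
Write $q\cdot b=(\alpha_g(q)b_{gg'}\alpha_{g'}(q))_{g<g'}$. Let $b$ be attained by $(x_j)$. Apply Lemma \ref{cheb} to $\sum_{g,g'\in F}v^*\alpha_{g^{-1}g'}(x_jx_j^*)v$. We obtain $q_j\leq p$ with $\varphi(p-q_j)\to0$ and $\norm{\alpha_{g'}(x_j)^*\alpha_g(vq_j)}\to0$ for all $g,g'\in F$. Hence
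\[
\norm{\Phi_F\big((v+x_j)q_j\big)-q_j\cdot(\Phi_F(v)+b)}\longrightarrow0.
\]

Let $\kappa=\norm{\Phi_F(v)}$, which we may assume to be positive. By homogeneity, $-\Phi_F(v)$ is a finite sum of attainable families of total cost at most $C\kappa^{1/2}$. Apply the step above to these summands one after another. This gives $p_1\leq p$ and $v_1\in Mp_1$ with
\[
\varphi(p-p_1)\leq\eta/2,\qquad\norm{v_1-vp_1}\leq C\kappa^{1/2},\qquad\norm{\Phi_F(v_1)}\leq\kappa/4.
\]
Repeat with $v_1$ and $\eta/2$ in place of $v$ and $\eta$, and so on. Then $q=\bigwedge_np_n$ and the norm limit $v'$ of $v_nq$ have the required properties.
\end{proof}

When $G=G_0$ we fix unitaries $w_g\in M$ with $\alpha_g=\Ad w_g$, and we consider the compact convex set
\[
W_F=\big\{(\chi(w_g^*w_{g'}))_{g<g'}:\chi\text{ a state of }M\big\}.
\]
In general, we call $F$ \emph{$\delta$-separated} if the elements $d=g^{-1}g'$, $g<g'$, satisfy three conditions: each is outer; each has $\norm{\alpha_{d^2}-\id}\geq\delta$; and $d'\notin dG_0\cup d^{-1}G_0$ whenever $d$ and $d'$ come from different pairs.

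\begin{lem}\label{flex}
In each of the following cases $F$ is $C$-flexible, with $C$ depending only on $|F|$ and $\delta>0$.
\begin{enumerate}
\item $G=G_0$, and $W_F$ contains the ball of radius $\delta$ about $0$ for the maximum norm.
\item $F$ is $\delta$-separated.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat a family $b$, $\norm b\leq1$, with a single non-zero entry $b_{gg'}$.

(1) Write $w_g^*b_{gg'}w_{g'}=\sum_\zeta\zeta y_\zeta^2$, where $\zeta\in\{\pm1,\pm i\}$ and $0\leq y_\zeta\leq1$. For each $\zeta$, choose a state whose point in $W_F$ has coordinate $\delta\zeta$ at $(g,g')$ and $0$ elsewhere. Let $(r_j)$ be the net of Lemma \ref{reservoir} for this state. Then $\Phi_F(\delta^{-1/2}r_jy_\zeta)$ converges to the family whose only non-zero entry is $\zeta w_gy_\zeta^2w_{g'}^*$.

(2) Let $d=g^{-1}g'$. Suppose first that $\alpha_{d^2}=\Ad w$ is inner. Since $\norm{\Ad w-\id}\geq\delta$, the spectrum of $w$ contains points $\lambda,\mu$ with $|\lambda-\mu|\geq\delta/2$. Choose a state $\chi$ with $\chi(w)=(\lambda+\mu)/2$, so that $|\chi(w)|\leq1-\delta^2/32$, and put $a=\chi(w)w^*$. If $\alpha_{d^2}$ is outer, take any state $\chi$ and put $a=0$. In both cases the net of Lemma \ref{reservoir} satisfies $r_j^*\alpha_{d^2}(r_j)\to a$ in norm.

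For $y\in M$ put $x_j=r_j+\alpha_d(r_j)y$. Dropping the index $j$, for the element $d'$ attached to any pair we have
\begin{align*}
x^*\alpha_{d'}(x)={}&r^*\alpha_{d'}(r)+y^*\alpha_d\big(r^*\alpha_{d^{-1}d'}(r)\big)+r^*\alpha_{d'd}(r)\,\alpha_{d'}(y)\\
&+y^*\alpha_d\big(r^*\alpha_{d^{-1}d'd}(r)\big)\alpha_{d'}(y).
\end{align*}
For a pair other than $(g,g')$, the elements $d'$, $d^{-1}d'$, $d'd$ and $d^{-1}d'd$ are outer, so this tends to $0$. For $d'=d$ it tends to $y^*+a\alpha_d(y)$. The real-linear map $y\mapsto y^*+a\alpha_d(y)$ has an inverse of norm at most $(1-\norm a)^{-1}\leq32\delta^{-2}$. Choose $y$ with $y^*+a\alpha_d(y)=\alpha_{g^{-1}}(b_{gg'})$. Then $(x_j)$ attains $b$ at cost $1+32\delta^{-2}$.
\end{proof}

\subsection{Selecting the group elements}
The group $G$ acts on the right on the compact space $\beta G$ of ultrafilters, where $\omega k$ is the image of $\omega$ under $g\mapsto gk$. The escaping ultrafilters form a non-empty closed invariant set. Fix a minimal non-empty closed invariant subset $X$ of it. Finitely many translates of any non-empty open subset of $X$ cover $X$.

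The following lemma is where the assumption on abelian subgroups is used.

\begin{lem}\label{square}
Every non-empty open set $\CO\subseteq X$ contains $\omega,\omega'$ such that, in the weak operator topology,
\begin{equation}\label{nd}
\lim_{t\to\omega}\lim_{s\to\omega'}u_{(t^{-1}s)^2}\neq1.
\end{equation}
\end{lem}

\begin{proof}
Suppose not. Fix $\omega\in\CO$ and let $B=\{k\in G:\omega k\in\CO\}$, which contains $1$. Put $d=t^{-1}s$. Write $\approx$ between two vectors if the norm of their difference tends to $0$ as first $s\to\omega$ and then $t\to\omega$.

For $k\in B$, the pair $(\omega k,\omega)$ shows that the unitaries $u_{(k^{-1}d)^2}$ tend to $1$ weakly, and hence strongly. So $u_{k^{-1}}u_d\xi\approx u_{d^{-1}}u_k\xi$ for every vector $\xi$. The case $k=1$, applied to the vector $u_k\xi$, turns this into
\[
u_{k^{-1}}u_d\xi\approx u_du_k\xi\qquad(k\in B).
\]
If $k$, $l$ and $lk$ all lie in $B$, then
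\[
u_du_{lk}\xi\approx u_{k^{-1}}u_{l^{-1}}u_d\xi\approx u_{k^{-1}}u_du_l\xi\approx u_du_{kl}\xi.
\]
Therefore $lk=kl$.

Fix a faithful normal state $\psi$, and suppose that $k_1,\ldots,k_{n-1}\in B$ have been chosen. The open set $\CO'=\CO\cap\bigcap_{j<n}\CO k_j^{-1}$ contains $\omega$. Let $B'=\{l:\omega l\in\CO'\}$. Finitely many translates of $\CO'$ cover $X$, so $G=B'E$ for a finite set $E$. Hence $B'$ contains an escaping net, and we can choose $k_n\in B'$ with $m_\psi(k_n)<1/n$. Since $k_n$ and all $k_nk_j$ lie in $B$, the element $k_n$ commutes with $k_1,\ldots,k_{n-1}$.

As $\psi$ is faithful, $m_\psi(k_n)\to0$ implies that $(k_n)$ is escaping. So the abelian group generated by the $k_n$ has no invariant normal state. This contradicts our assumption.
\end{proof}

We say that a property holds for \emph{$\omega$-most} $t$ if it holds on a set belonging to $\omega$.

\begin{prop}\label{select}
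There is a class of finite ordered subsets of $G$, called admissible, which contains the empty set and has the following property. For each admissible $F$ there are $\omega\in X$ and $C<\infty$ such that $F\cup\{t\}$ is admissible and $C$-flexible for $\omega$-most $t$.
\end{prop}

\begin{proof}
\emph{Case 1: $[G:G_0]=\infty$.} No coset of $G_0$ belongs to an element $\omega$ of $X$. Otherwise the elements of $X$ containing this coset would form a non-empty open set. Finitely many of its translates would cover $X$, whereas the ultrafilters $\omega g$ contain infinitely many different cosets.

Let $\CO_F$ be the open set of all $\omega\in X$ such that, for $g,g'\in F$,
\begin{itemize}
\item[(i)] if $g\neq g'$, then $sg^{-1}s\notin g'G_0$ for $\omega$-most $s$;
\item[(ii)] $\lim_{s\to\omega}\|\alpha_{(g^{-1}s)^2}-\id\|>0$.
\end{itemize}
Call $F$ admissible if it is $\delta$-separated for some $\delta>0$ and $\CO_F\neq\emptyset$. For such an $F$, choose $\omega,\omega'\in\CO_F$ satisfying \eqref{nd}.

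Since $\omega$-most $t$ avoid any given finite set of cosets, the new elements $g^{-1}t$ are outer and are not congruent modulo $G_0$ to the old elements $d$ or to their inverses. They are pairwise incongruent, because the elements of $F$ are. By (i), $g^{-1}t$ is not congruent to $(g'^{-1}t)^{-1}$ for $g\neq g'$. Together with (ii), this shows that $F\cup\{t\}$ is $\delta'$-separated for $\omega$-most $t$, with $\delta'$ independent of $t$. By Lemma \ref{flex} it is $C$-flexible with $C$ independent of $t$.

It remains to check that $\omega'\in\CO_{F\cup\{t\}}$ for $\omega$-most $t$. The new instances of (i) all say that $sg^{-1}s\notin tG_0$ for $\omega'$-most $s$, where $g\in F$. This excludes at most $|F|$ cosets for $t$. If the new instance of (ii) failed for $\omega$-most $t$, the limit in \eqref{nd} would be $1$.

\medskip
\emph{Case 2: $G=G_0$.} Along every $\omega\in X$ we have $w_t\to0$ weakly. This follows from the definition of escaping and the identity $w_t=\alpha_t(f)w_t+w_t(1-f)$.

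For $c\in\C^F$ put $a_c=\sum_gc_gw_g$. Let $\CO_F$ be the set of all $\omega\in X$ such that, for every $c\neq0$, the operators $a_c^*w_s+w_s^*a_c$ do not tend strongly to $0$ as $s\to\omega$. For each vector $\xi$, the function $\lim_{s\to\omega}\norm{(a_c^*w_s+w_s^*a_c)\xi}$ is continuous in $(c,\omega)$. By compactness of the unit sphere of $\C^F$, the set $\CO_F$ is open. Call $F$ admissible if $0$ is an interior point of $W_F$ and $\CO_F\neq\emptyset$. The first condition is empty when $|F|\leq1$. For such an $F$, choose $\omega,\omega'\in\CO_F$ satisfying \eqref{nd}.

We claim that $W_{F\cup\{t\}}$ contains a ball about $0$ of fixed radius for $\omega$-most $t$. Suppose not. Separate by linear functionals of norm one and take the limit of their coefficients along $\omega$. We obtain $(c',c)\neq0$ and numbers $\eps_t\to0$ such that
\[
b+a_c^*w_t+w_t^*a_c\leq\eps_t1,\qquad\text{where }b=2\operatorname{Re}\sum_{g<g'}c'_{gg'}w_g^*w_{g'}.
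\]
Taking weak limits gives $b\leq0$. Since $0$ is interior to $W_F$, this forces $c'=0$. Now the bounded positive operators $\eps_t1-a_c^*w_t-w_t^*a_c$ tend to $0$ weakly, and hence strongly. Since $\omega\in\CO_F$, we get $c=0$, a contradiction. The claim follows, and Lemma \ref{flex} gives the constant $C$.

Suppose finally that $\omega'\notin\CO_{F\cup\{t\}}$ for $\omega$-most $t$. For these $t$ there is a unit vector $(c(t),\lambda_t)\in\C^F\oplus\C$ such that
\begin{equation}\label{rel}
(a_{c(t)}+\lambda_tw_t)^*w_s+w_s^*(a_{c(t)}+\lambda_tw_t)\longrightarrow0\quad\text{strongly as }s\to\omega'.
\end{equation}
Let $(c,\lambda)$ be the limit of these vectors along $\omega$. If $\lambda=0$, then $c\neq0$ and $a_c^*w_s+w_s^*a_c\to0$ strongly as $s\to\omega'$. This contradicts $\omega'\in\CO_F$. So $\lambda\neq0$.

Define a linear contraction $Q$ on $M$ by the weak limit $Q(x)=\lim_{s\to\omega'}w_sxw_s$. Multiply \eqref{rel} on the left by $w_t^*w_s$ and let $s\to\omega'$. This gives
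\[
w_t^*\big(Q(a_{c(t)}^*)+a_{c(t)}\big)+\bar\lambda_t\,w_t^*Q(w_t^*)+\lambda_t1=0.
\]
As $t\to\omega$, the bracket converges in norm, so the first term tends weakly to $0$. Hence
\[
\lim_{t\to\omega}\lim_{s\to\omega'}(w_t^*w_s)^2=-(\lambda/\bar\lambda)1.
\]
This limit is unitary, so the convergence is strong. It follows that $u_{(t^{-1}s)^2}\to1$, contrary to \eqref{nd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(b)]
Let $(F,p,v)$ be a triple with $F$ admissible, and let $\omega$ and $C$ be as in Proposition \ref{select}. Apply Lemma \ref{cut} to the escaping nets $g^{-1}t$, $g\in F$, as $t\to\omega$. We obtain $q_t\leq p$ with $\varphi(p-q_t)\to0$ and $\|\Phi_{F\cup\{t\}}(vq_t)\|\to0$.

The constant $C$ does not depend on $t$. So for every $\eta>0$, Lemma \ref{stable} gives an $\eta$-extension of $(F,p,v)$ for $\omega$-most $t$, and its underlying set is again admissible. Start from $(\emptyset,1,1)$ and apply Lemma \ref{limit}.
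\end{proof}

\section{Examples}

The first two examples show that the hypotheses of Theorem \ref{A} are needed.

\begin{ex}[Reversibility]
Suppose that $Sa\cap Sb=\emptyset$, and consider the left ideal $L=Sa\cup Sb$. Define unital $*$-endomorphisms of $\C^2$ by
\[
\alpha_l(x_1,x_2)=(x_1,x_1)\quad(l\in Sa),\qquad\alpha_l(x_1,x_2)=(x_2,x_2)\quad(l\in Sb).
\]
Then $\alpha_l\alpha_{l'}=\alpha_{l'}=\alpha_{ll'}$, so this is an action of $L$. It has no invariant state. An operator of full support dominates a positive multiple of $1$, so it is not weakly wandering. Thus the Neveu decomposition fails for $L$.

Conversely, every left ideal $L$ of a right reversible semigroup is right reversible, since $La\cap Lb\supseteq Sa^2\cap Sb^2$ for $a,b\in L$. Hence \emph{a semigroup is right reversible if and only if the Neveu decomposition holds for all actions of all its left ideals on $\sigma$-finite von Neumann algebras}.
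\end{ex}

\begin{ex}[Contractivity]
Power bounded operators are known to behave differently from contractions \cite{DL}, and a simple example suffices here. Let $\eta>0$ and $M=\ell^\infty(\N)\oplus\C$, and put $\alpha(x,\lambda)=((x_{n+1}+\eta\lambda)_n,0)$. This map is normal and positive, and
\[
\alpha^j(x,\lambda)=((x_{n+j}+\eta\lambda)_n,0),\qquad\|\alpha^j\|=1+\eta\qquad(j\geq1).
\]
An invariant normal functional vanishes on $\ell^\infty(\N)$, and therefore everywhere. If $h=(x,\lambda)\geq0$ with $\lambda>0$, then $\alpha^j(h)\geq(\eta\lambda1,0)$ for all $j\geq1$. So no operator of full support is weakly wandering, or even mean null.
\end{ex}

The last example explains why Theorem \ref{C} is not a perturbation of Theorem \ref{A}.

\begin{ex}\label{ex3}
Let $R$ be any von Neumann algebra and let $M=M_2(\C)\otimes R$. For small $\eta>0$ put $w=\operatorname{diag}(e^{i\eta},-e^{-i\eta})\otimes1$ and $\alpha=\Ad w$. If $p$ is the projection onto $\C(1,1)$ tensored with $1$, then $\norm{p\,\alpha(p)}=\sin\eta$. On the other hand, the imaginary part of $w$ is $(\sin\eta)1$, so $qwq\neq0$ for every non-zero projection $q$. Thus no non-zero projection is orthogonal to its image under $\alpha$.

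Here $\alpha^2$ is close to the identity without being equal to it. The splitting in the proof of Theorem \ref{C}(a), and Lemma \ref{square} in the proof of Theorem \ref{C}(b), serve to avoid such elements.
\end{ex}

\end{document}
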